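\documentclass{article}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\RNG}{RNG}
\DeclareMathOperator{\EMST}{EMST}
\DeclareMathOperator{\MST}{MST}
\DeclareMathOperator{\MSF}{MSF}
\DeclareMathOperator{\exit}{exit}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{Optimal Time-Space Trade-Offs for Euclidean Minimum Spanning Trees\\
with at Least $n^\eps$ Cells of Workspace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the expected time needed to report the
\emph{Euclidean minimum spanning tree} of $n$ planar sites in read-only memory
with $O(s)$ cells of workspace, for every fixed $\eps>0$ and all
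$n^\eps\le s\le n$. We give a Las Vegas algorithm that runs in
$O\big(n^2/(s\log n)+n\log n\big)$ expected time, and we show that this is
optimal. The previous bound, due to Banyassady, Barba, and Mulzer, was
$O\big((n^3/s^2)\log s\big)$.

Our main tool is an algorithm for the minimum spanning tree of a plane graph
that is divided into small connected pieces. It uses little memory and
loads each piece only a constant number of times on average. For this, it
represents the face-cycles of all stages of Kruskal's algorithm at once,
relative to a random sample of the pieces.
\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ sites in the plane. The shortest tree that connects
the sites by segments between them is the \emph{Euclidean minimum spanning
tree} $\EMST(S)$. With linear memory, it can be found in $O(n\log n)$ time,
and this is optimal in the algebraic model~\cite{PS}.

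We ask how the running time grows when memory is scarce. In the
\emph{limited-workspace model}~\cite{survey}, the sites can be read in any
order but not changed, the output goes to a write-only stream, and everything
else must fit into $O(s)$ cells. Asano, Mulzer, Rote, and Wang~\cite{AMRW}
compute $\EMST(S)$ in $O(n^3)$ time for $s=1$. Banyassady, Barba, and
Mulzer~\cite{BBM} extend this to $O\big((n^3/s^2)\log s\big)$ time for all $s$.
To our knowledge, theirs is the best published trade-off.

\paragraph{Our results.}
For every fixed $\eps>0$ and all $n^\eps\le s\le n$, we show that the expected
time needed to report $\EMST(S)$ is
\[
  \Theta\Big(\frac{n^2}{s\log n}+n\log n\Big);
\]
see Theorems~\ref{thm:main} and~\ref{thm:lower}. For $s=\sqrt n$, the running
time drops from $O(n^2\log n)$ to $O(n^{3/2}/\log n)$, and time $O(n\log n)$
is reached already with $n/\log^2 n$ cells. Unlike the algorithm
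of~\cite{BBM}, ours is randomized, it does not cover $s=n^{o(1)}$, and it
reports the edges in no particular order. For output sorted by length, we
obtain a smaller improvement, stated after Theorem~\ref{thm:main}.

The bound allows only one linear-time scan of the input for every $s\log n$
sites. Thus, we cannot afford a logarithmic number of rounds, a binary search
for each scanned site, or even one pointer for each site that a scan selects.
Sections~\ref{sec:compress} and~\ref{sec:pieces} deal with the last two
obstacles. They replace $S$ by an implicit plane graph that consists of
small connected \emph{pieces}, each of which can be recomputed on demand
in its share of the total time. Section~\ref{sec:planar} deals with the first
obstacle. For a set $R$ of pieces, we describe by short \emph{tables} how the
face-cycles of all stages of Kruskal's algorithm lead from one piece of $R$ to
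the next. By planarity, the tables for a much smaller random subset of $R$ can
be computed at only a constant times the cost of the tables for $R$. After a
constant number of such steps, all tables fit into the workspace.

\paragraph{Related work.}
The term $n^2/(s\log n)$ is known from the optimal trade-offs for
sorting~\cite{Beame,PR} and for planar convex hulls~\cite{DE}. We borrow
from Pagter and Rauhe~\cite{PR} the idea of remembering only the block of the
input that contains an element. Voronoi diagrams can be computed in
$O\big((n^2/s)\log s\big)$ time~\cite{Vor2}, and random sampling was applied to
this problem by Korman et al.~\cite{Vor1}.

Testing spanning tree edges by walks along faces is the approach
of~\cite{AMRW}. Our tables are inspired by the $s$-nets of~\cite{BBM}, which
compress the face-cycles of a single stage. Reducing a part of a graph to a
forest on its boundary is standard in external-memory and parallel
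algorithms~\cite{Haverkort,HT,CZ}. We also use circle
separators~\cite{MTTV,HP}, partition oracles~\cite{KSS}, a combinatorial form
of the contour tree~\cite{CSA}, and the Clarkson--Shor technique~\cite{CS}. Our
lower bound is a direct application of the method of Borodin and
Cook~\cite{BC} and Beame~\cite{Beame} to the missing-elements problem of McKay
and Williams~\cite{MW}.

\section{Preliminaries and Notation}

We fix our conventions, collect some facts on spanning forests and proximity
graphs, and state the known results that we use.

\subsection{The Model}

As in~\cite{BBM}, the sites are in \emph{general position}: there are no three
collinear sites, no four cocircular sites, and no two equal distances. A cell
holds an integer of $O(\log n)$ bits, or a number that depends algebraically,
with bounded degree, on $O(1)$ such integers and input coordinates. We write
\[
  b=s\log n
\]
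for the size of the workspace in bits. Until Section~\ref{sec:main}, we assume
that $n^\eps\le s\le n/\log n$ and that $n$ is large. Constant factors may
depend on $\eps$, and we omit roundings.

The algorithm first fills $O(s)$ cells with random bits and keeps them. From
then on it is deterministic, so recomputing an object always gives the same
result. The random bits affect time and space, but never correctness.

\subsection{Spanning Forests and Proximity Graphs}

Let $H$ be a graph with distinct edge weights. We write $\MSF(H)$ for its
minimum spanning forest, and $H/B$ for the graph in which the vertices of a
set $B$ are identified.

\begin{observation}\label{obs:reduce}
Let $H$ be a subgraph of $H'$ such that the other edges of $H'$ meet $H$ only
in vertices of $B$. Then
$\MSF(H/B)\subseteq\MSF(H')\cap H\subseteq\MSF(H)$, and the first and the last
of these sets differ in at most $|B|$ edges.
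\end{observation}

\begin{proof}
An edge is in the minimum spanning forest if and only if no path of lighter
edges joins its endpoints. Such a path in $H$ is one in $H'$, and such a path
in $H'$ yields one in $H/B$. Identifying two vertices decreases the size of a
spanning forest by at most one.
\end{proof}

To \emph{reduce $H$ to $B$} means to delete the edges outside $\MSF(H)$, and to
report and contract the edges of $\MSF(H/B)$. Apart from isolated vertices,
this leaves a forest on $B$. If $H$ is a plane straight-line graph, we retain
the cyclic order of the edges at each $z\in B$. For each edge at $z$, we also
retain the direction in which it, or the contracted path that leads to it,
leaves $z$. These directions let us merge the embeddings of several subgraphs
that share only vertices of $B$. Inside the workspace, a reduction takes
$O(|H|\log n)$ time.

A segment $pq$ is a \emph{Gabriel edge} of a set $P$ if $p,q\in P$ and the
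open disk with diameter $pq$ contains no point of $P$. The Gabriel edges form a
plane graph that can be computed in $O(|P|\log|P|)$ time~\cite{PS}. The
\emph{relative neighborhood graph} $\RNG(S)$ joins $p$ and $q$ unless some
site is closer than $|pq|$ to both. It contains $\EMST(S)$, it consists of
Gabriel edges, and it has maximum degree at most six.

\begin{lemma}[{\cite[Lemma~3.1]{BBM}}]\label{lem:rng}
The edges of $\RNG(S)$ at $s$ given sites can be found in $O(n\log n)$ time
with $O(s)$ cells.
\end{lemma}

\begin{observation}\label{obs:cross}
Let $D,D'$ be closed disks, and let $pq\subset D$ and $uv\subset D'$ be
segments that meet. Then $D'$ contains $p$ or $q$, or the interior of $D$
contains $u$ or $v$.
\end{observation}

\begin{proof}
The power with respect to $D$ minus the power with respect to $D'$ is an affine
function. If the claim failed, it would be negative on $pq$ and nonnegative
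on $uv$.
\end{proof}

\subsection{Three Tools}

The first tool is Matou\v{s}ek's shallow cutting theorem~\cite{Mat}, in its
version with vertical prisms~\cite{HKS}. We state it for disks, via the
standard lifting; the three disks correspond to the top vertices of a prism.

\begin{lemma}\label{lem:cutting}
Given a planar point set $Q$, a triangle, and $r\ge1$, we can cover the
triangle in polynomial time by $O(r)$ triangles $\Delta$, each with a union
$N_\Delta$ of three disks, such that $|Q\cap N_\Delta|=O(|Q|/r+1)$ and
$N_\Delta$ contains every closed disk that has its center in $\Delta$ and no
point of $Q$ in its interior.
\end{lemma}

\begin{theorem}[Kumar, Seshadhri, and Stolman~\cite{KSS}]\label{thm:oracle}
There is a procedure with the following properties. It has query access to a
planar graph of maximum degree three on the vertices $1,\dots,\nu$ and to a
random seed of polynomial length. Given $0<\eta<1$ and a vertex, it returns a
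connected set that contains this vertex, in time $(1/\eta)^{O(1)}$. For every
seed, these sets form a partition. With probability at least $2/3$, at most
$3\eta\nu$ edges join different sets.
\end{theorem}

\begin{lemma}[see~\cite{BR}]\label{lem:moment}
A sum of $2k$-wise independent indicator variables with mean $\mu\ge k$ is
zero with probability at most $(O(k)/\mu)^k$.
\end{lemma}

\section{Compressing a Set of Sites}\label{sec:compress}

Our first goal is to reduce a set of slightly more than $b$ sites to a small
set $B$, spending the time of $O(1)$ scans for every $b$ sites.

\subsection{Loading Sites with Few Bits}

The next lemma brings $\log n$ sets of $s$ sites into the workspace for
roughly the price of one scan.

\begin{lemma}\label{lem:load}
Let $X_1,\dots,X_q\subseteq S$, with $q=O(\log n)$, have $O(s)$ sites each.
Suppose that for each site $p$ a test tells in time $\tau(p)\ge 1$ which of these
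sets contain $p$, as a vector of $q$ bits, and that
$\sum_{p\in S}\tau(p)^2=O(n+b\log n)$. Then we can bring the sets into the
workspace, one after another, in total time $O(n+b\log n)$ with $O(s)$ cells.
\end{lemma}

\begin{proof}
Put $T=n+b\log n$. Add empty sets so that $q=\Theta(\log n)$ is a power of two,
and place the sets at the leaves of a complete binary tree. For a node $v$ of
depth $j$, the union $X_v$ of the sets below $v$ has $O(b/2^j)$ sites. At depth
$j$, we divide the input into blocks of $\lceil n/(8^jb)\rceil$ consecutive
sites. The \emph{list} of $v$ consists of the indices of the blocks that meet
$X_v$. We store the differences of consecutive indices in a prefix code of
logarithmic length. There are at most $8^jb$ blocks, so by concavity the list
takes $O((j+1)b/2^j)$ bits. Its blocks hold $O(n/16^j+b/2^j)$ sites.

We traverse the tree depth-first and keep only the lists on the current path,
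which take $O(b)$ bits in total. One scan of $S$ gives the list of the root. A
scan of the blocks of $v$ gives the list of a child of $v$ or, at a leaf, the
set itself. By the Cauchy--Schwarz inequality, testing any $y$ distinct sites
takes $O(\sqrt{yT})$ time. Hence all scans take time
\[
  O\Big(\sum_{j\le\log q}2^j\sqrt{T\,(n/16^j+b/2^j)}\Big)
  =O\big(\sqrt{Tn}+\sqrt{Tbq}\big)=O(T).
\]
Reading and writing the lists bit by bit takes $O(b(\log\log n)^2)$ time.
\end{proof}

\subsection{Reducing the Gabriel Graph}

We treat short and long edges separately. Short edges are confined to the
parts of a decomposition by circles. Almost all long edges can be discarded.

\begin{lemma}\label{lem:compress}
There is an absolute constant $\alpha>0$ for which the following holds. Let
$B\subseteq I\subseteq P\subseteq S$, where $B$ is stored and has at most $s$
sites, and where membership in $I$ and in $P$ can be tested in time
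$O(\kappa)$, with $1\le\kappa\le\log n$. Suppose that
$r=|P|/b+\kappa^2$ is at most $b^\alpha$, and that every Gabriel edge of $P$
with both endpoints in $I$ is a Gabriel edge of $S$. Let $\Gamma$ be the graph
of these edges. Then we can reduce to $B$ some graph $H$ with
$\Gamma\cap\EMST(S)\subseteq H\subseteq\Gamma$. With probability at least
$1-n^{-2}$, this takes $O(r(n+b\log n))$ time and $O(s)$ cells.
\end{lemma}

\begin{proof}
If $|P|\le s$, one scan collects $P$, and the claim is clear. Otherwise, we
give a procedure that keeps within the bounds with probability $1-b^{-1/4}$. We
try it without output on $O(1/\eps)$ independent sets of random bits, and we use
the first set that works. We choose $\alpha\le1/100$ so small that the
computations below that are polynomial in $b^{3\alpha}$ take $O(s)$ time.

\emph{Samples.}
Let $Q$ consist of $b^{3\alpha}$ random sites of $P$ and as many random sites
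of $S$. With probability $1-o(b^{-1/4})$, they are distinct. A \emph{range} is
an intersection of $O(\log n)$ sets, each the complement of a disk or a union
of at most three disks. Ranges cut out $n^{O(\log n)}$ subsets of $S$. By
Hoeffding's inequality, with probability $1-1/n$ every range $Y$ satisfies
\begin{equation}\label{eq:approx}
  \frac{|Y\cap P|}{|P|}+\frac{|Y\cap S|}{n}\le
  \frac{2|Y\cap Q|}{|Q|}+\frac1{r\log n}.
\end{equation}
Thus, a range with $O(|Q|/r)$ sites of $Q$ has $O(b)$ sites of $P$ and $O(n/r)$
sites of $S$. A range with $O(|Q|/(r\log n))$ sites of $Q$ has $O(s)$ sites
of $P$.

We also choose $b^{2/3}$ random sites of $P$ as \emph{portals}, and we prepare
them for nearest neighbor queries. For $p\in P$, let $D_p$ be the closed disk
with center $p$ that reaches to the nearest portal. With probability $1-1/n$,
each $D_p$ has at most $k=O(rb^{1/3}\log n)$ sites of $P$. Then no point $z$
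lies in more than $6k$ of these disks. Indeed, among the sites $p$ with
$z\in D_p$ in a cone of angle $60^\circ$ at $z$, the disk of the farthest one
contains all the others.

\emph{Zones.}
We split the plane recursively into \emph{zones}, using the circles of
Har-Peled~\cite{HP}. Let $Y$ be a zone with more than $|Q|/(r\log n)$ sites of
$Q$. Take the smallest disk that is centered at a site $c\in Y\cap Q$ and
contains at least a hundredth of $Y\cap Q$, and let $\rho$ be its radius. We
split $Y$ by the circle around $c$ of radius $(1+i/n)\rho$, for a random
$i\in\{0,\dots,n\}$. The inside of this circle is covered by $36$ squares of
diameter less than $\rho$, so it has between $1\%$ and $36\%$ of $Y\cap Q$. Call
the maximal zones with at most $|Q|/r$ sites of $Q$ \emph{coarse}. There are
$O(r)$ coarse zones. Below each of them there are $O(\log n)$ leaves, at
relative depth $O(\log\log n)$.

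A site $p\in P$ is \emph{exceptional} if $D_p$ meets one of the circles on the
path to the leaf that contains $p$. Consider one circle. A disk $D_p$ of radius
$\rho_p>\rho$ that can be met covers area at least $\pi\rho^2$ within distance
$4\rho$ of $c$, so there are $O(k)$ such disks. The smaller disks that can be
met lie within distance $4\rho$ of $c$, so they satisfy
$\sum\rho_p^2=O(k\rho^2)$. Each is met with probability $O(\rho_p/\rho+1/n)$.
By Cauchy--Schwarz, the circle meets $O(k+\sqrt{k|P|})$ disks in expectation.
Hence we expect $O(r^2b^{2/3}\log^2n)$ exceptional sites in total, and with
probability $1-o(b^{-1/4})$ there are at most $s$. An edge of $\Gamma$ is
\emph{local} if it can be written as $pq$, where $p$ is not exceptional and
$q\in D_p$. This can be tested in $O(\log n)$ time.

\emph{First pass.}
We enumerate $\Gamma$. Apply Lemma~\ref{lem:cutting} to $Q$, a triangle around
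$S$, and $r$. For each resulting $\Delta$, apply it again to $Q\cap N_\Delta$,
$\Delta$, and $\log n$. This gives $O(\log n)$ triangles $\Delta'$, and each set
$X=P\cap N_\Delta\cap N_{\Delta'}$ has $O(s)$ sites. We load these sets with
Lemma~\ref{lem:load}. The test first checks $N_\Delta$ in $O(1)$ time. For the
$O(n/r)$ sites that pass, it checks $P$ in $O(\kappa)$ time. The $O(b)$ sites
that pass again are located in an arrangement of $O(\log n)$ circles, in
$O(\log\log n)$ time. Since $r\ge\kappa^2$, the lemma applies.

Let $p,q\in I$ have their midpoint in $\Delta\cap\Delta'$. If the disk with
diameter $pq$ has no site of $Q$ in its interior, it lies in
$N_\Delta\cap N_{\Delta'}$. Hence $pq$ is in $\Gamma$ if and only if it is a
Gabriel edge of $X\cup Q$. In this way we find every edge of $\Gamma$.

Put $\phi(p)=p$ if $p$ is exceptional, and let $\phi(p)$ be the nearest portal
otherwise. We regard each non-local edge $pq$ as an edge of weight $|pq|$
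between $\phi(p)$ and $\phi(q)$. This multigraph has $O(s)$ vertices. We keep
only its minimum spanning forest, which we update after each set $X$. For every
non-local edge $pq$, both $|p\phi(p)|$ and $|q\phi(q)|$ are less than $|pq|$.
Thus, the endpoints of a discarded edge are joined by a path of shorter
segments between sites, and the edge is not in $\EMST(S)$. Let $H$ consist of
the kept edges and all local edges, and let $Z$ consist of $B$ and the endpoints
of the kept edges. Then $|Z|=O(s)$.

\emph{Second pass.}
For each coarse zone, we use Lemma~\ref{lem:load} to load the sets $P\cap Y$
for the leaves $Y$ below it. The test follows the path from the root to the
coarse zone and stops as soon as the site leaves this path.
By~\eqref{eq:approx}, only $O(0.99^dn)$ sites reach depth $d$, so the squared
times for this part sum to $O(n)$. The rest of the test is as before.

If $pq$ is local, with $p$ as in the definition, then $D_p$ lies in one leaf
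$Y$ and contains the disk with diameter $pq$. So we find the local edges in $Y$
from the Gabriel graph of $P\cap Y$, and we reduce them to $Z\cap Y$. The leaves
are disjoint and $B\subseteq Z$. By Observation~\ref{obs:reduce}, we thereby
delete only edges outside $\MSF(H)$, we contract only edges of $\MSF(H/B)$, and
$O(s)$ edges remain in total. We add the kept edges and reduce the result
to $B$.

The two passes use Lemma~\ref{lem:load} $O(r)$ times, and they spend
$O(s\log n)$ time on each of $O(r\log n)$ loaded sets. Drawing the samples takes
$O(n\kappa)$ time. This gives the claimed bound.
\end{proof}

\section{A Plane Graph with Small Pieces}\label{sec:pieces}

For $n<b^{1+\alpha/2}$, Lemma~\ref{lem:compress} already solves our problem. In
this section, we assume $n\ge b^{1+\alpha/2}$, and we turn $S$ into a graph of
the following kind.

A \emph{pieced graph} is a connected plane loopless multigraph with $n^{O(1)}$
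edges of distinct weights, whose vertex set is partitioned into \emph{pieces}
that induce connected subgraphs. Each edge consists of two opposite
\emph{half-edges} $h$ and $\bar h$, and a half-edge belongs to the piece of its
tail. Pieces and half-edges have names of $O(\log n)$ bits, and weights can be
compared in $O(1)$ time from the names. To \emph{load} a piece, given its name,
means to compute its half-edges, their cyclic order at each vertex, and the
names of the opposite half-edges and of their pieces.

\subsection{Regions}

Put $a=b^\gamma$, for a sufficiently small absolute constant $\gamma>0$. Divide
the input into blocks of $b/a^{11/2}$ sites, and choose one site from each
block, at $O(\log n)$-wise independent random positions. This gives a sample
$A$ of $na^{11/2}/b$ sites, which we can scan without storing it. Let $\cD$ be
the Delaunay triangulation of $A$ and three auxiliary points, whose triangle
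contains every disk that has two sites as a diameter. Degeneracies are resolved
symbolically. Disks cut out $O(n^3)$ subsets of $S$. So by
Lemma~\ref{lem:moment}, with probability $1-o(1)$ every closed circumdisk of
$\cD$ has at most
\[
  k=O(ba^{-11/2}\log n)
\]
sites. A \emph{region} is a union of triangles of $\cD$ that are connected in
the dual graph.

\begin{lemma}\label{lem:regions}
The random bits define a partition of $\cD$ into regions, each with $O(a^6)$
triangles and $O(a^5)$ boundary edges. The region of a given triangle can be
computed in $|A|a^{O(1)}$ time with $a^{O(1)}$ cells, where the exponents are
absolute. With probability at least $1/2$, there are $O(|A|/a^6)$ regions.
\end{lemma}

\begin{proof}
Order the vertices lexicographically. Each site of $A$ is the middle vertex of
exactly two triangles, those directly above and below it, and one more triangle
has an auxiliary middle vertex. This numbers the $2|A|+1$ triangles. Finding
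the triangle that contains a given point is a linear program in three
variables, which takes $|A|a^{O(1)}$ time and $a^{O(1)}$ cells~\cite{CC}. So we
have query access to the dual graph, and we apply Theorem~\ref{thm:oracle} with
$\eta=a^{-6}$.

We replace the long seed by $a^{O(1)}$-wise independent bits. To justify this,
consider a test that estimates the number of cut edges, within $\eta|A|$, from
$a^{13}$ random triangles. For every seed, the estimate is accurate with
probability $1-o(1)$. The test reads only $a^{O(1)}$ bits of the seed, so the
replacement does not change the distribution of its outcome. Hence, with
probability at least $1/2$, there are still $O(|A|/a^6)$ cut edges, and
therefore $O(|A|/a^6)$ parts.

Each part fits into the workspace, and we refine it deterministically. By the
planar separator theorem~\cite{LT}, removing $O(|A|/a^2)$ edges over all parts
leaves connected \emph{clumps} of at most $a^4$ triangles. Extend spanning trees
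of the clumps to a spanning tree of each part. Since the degree is at most
three, these trees can be cut into $O(|A|/a^6)$ subtrees in total, each of size
$O(a^6)$. A dual edge between two subtrees joins two clumps, or it lies in a
clump whose spanning tree was cut. There are $O(|A|/a^2)$ such edges. Thus, only
$O(|A|/a^7)$ subtrees have more than $a^5$ outgoing edges. We cut each of these
into $O(a)$ subtrees of size $O(a^5)$. The final subtrees are the regions.
\end{proof}

\subsection{From Regions to Pieces}

Each region will give one piece. We compress its interior with
Lemma~\ref{lem:compress}, and we treat the few sites near its boundary
explicitly.

\begin{lemma}\label{lem:graph}
The random bits define a pieced graph $G$, some of whose edges are labeled by
pairs of sites, and a set $F$ of segments, such that $\EMST(S)$ is the disjoint
union of $F$ and the labels on $\MST(G)$. With probability at least $1/3$:
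\begin{enumerate}[(i)]
\item $G$ has $N=O(n/(b\sqrt a))$ pieces, each with at most
$t=O(ba^{-1/2}\log n)$ half-edges; and
\item we can report $F$, list the pieces, and load each piece once, in total
time $O(n^2/b)$ with $O(s)$ cells.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate $\cD$ by a generic infinitesimal vector, so that each site lies in
the interior of one triangle and no vertex of $\cD$ lies on a segment between
sites. For a region $U$, let $C_U$ be the set of sites in the closed
circumdisks, before the translation, of the triangles of $U$ that have an edge
on $\partial U$. Put $I_U=(S\cap U)\setminus C_U$ and $P_U=I_U\cup C_U$. Let
$E_U$ be the set of edges of $\RNG(S)$ that meet $U$ and have an endpoint in
$C_U$, and let $B_U$ be the set of their endpoints in $I_U$.

By Observation~\ref{obs:cross}, an edge of $\RNG(S)$ that crosses an edge of
$\partial U$ has an endpoint in the corresponding circumdisk. So it belongs to
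$E_U$, and each boundary edge is crossed at most $6k$ times. The sizes of $C_U$,
$E_U$, and $B_U$ and the number of crossings are therefore $O(a^5k)$.

Let $pq$ be a Gabriel edge of $P_U$ with $p,q\in I_U$, and let $D$ be the disk
with diameter $pq$. No vertex of $\partial U$ is interior to $D$, since these
vertices are auxiliary or in $C_U$. By Observation~\ref{obs:cross}, a segment in
$D$ between two sites outside $C_U$ does not meet $\partial U$. Hence $pq$ lies
in $U$. Moreover, a site $f$ in the interior of $D$ would be outside both $U$ and
$C_U$, so $pf$ would meet $\partial U$, which is impossible. Thus $pq$ is a
Gabriel edge of $S$, and Lemma~\ref{lem:compress} applies to
$B_U\subseteq I_U\subseteq P_U$. Let $H_U$ be the graph that it reduces.

The union of all $H_U$ and $E_U$ consists of Gabriel edges of $S$ and contains
$\EMST(S)$. So it is plane, and its minimum spanning tree is $\EMST(S)$. Each
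$H_U$ meets the other edges only in $B_U$. By Observation~\ref{obs:reduce}, we may
reduce each $H_U$ to $B_U$. Let $F$ be the set of reported edges.

Now shrink each region slightly. It stays connected, and it is then bounded by
disjoint Jordan curves. Subdivide the edges where they cross these curves. Of
each subdivided edge, the part at the endpoint with the smaller index keeps the
weight and the label, and the other parts get weight $0$. Along each curve, join
the subdivision vertices to a path by edges of weight $\infty$. Ties are broken
by names. This is the graph $G$. Its minimum spanning tree consists of the edges
of weight $0$ and the edges labeled by $\EMST(S)\setminus F$. The vertices in a
shrunken region, if there are any, form a piece. A path of $G$ that leaves a
piece through one of its curves can return only through the same curve, and it
can be rerouted along that curve. So the pieces are connected.

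We name a piece by the first triangle of its region, and a half-edge by the
$O(1)$ sites and edges of $\cD$ that define it. To load the piece of $U$, we
compute $U$ and its neighbors by Lemma~\ref{lem:regions}, the set $C_U$ by one
scan with point location, the set $E_U$ by Lemma~\ref{lem:rng}, and the
crossings by brute force. For small $\gamma$, this takes $O(n\log n)$ time. Then
we apply Lemma~\ref{lem:compress} with $\kappa=\log n$. This is allowed since
$|P_U|=O(a^6k)=O(b\sqrt a\log n)$, and it takes $O((|P_U|/b+\log^2n)n)$ time.

There are $O(|A|/a^6)=O(n/(b\sqrt a))$ regions, so $\sum_U|P_U|=O(n)$, and all
loads together take $O(n^2/b)$ time. To list the pieces, we compute the region
of every triangle, in total time $|A|^2a^{O(1)}=O(n^2/b)$, and we skip the empty
pieces. Apart from Lemma~\ref{lem:regions}, the random choices fail with total
probability $o(1)$.
\end{proof}

\section{Spanning Trees of Pieced Graphs}\label{sec:planar}

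This section uses planarity but no coordinates. Let $G$ be a pieced graph with
$\nu\ge2$ vertices and at most $t$ half-edges per piece. Let $e_1,\dots,e_m$ be
its edges by increasing weight. We call $j$ the \emph{rank} of $e_j$ and of its
half-edges. At \emph{time} $j\in\{0,\dots,m\}$, Kruskal's algorithm has seen the
graph $G_j$ with all vertices and the edges $e_1,\dots,e_j$. Our algorithm refers
to the times $j-1$ and $j$ by the name of $e_j$, and it never needs their
numerical values.

\subsection{The Contour Tree}

Let $\sigma(h)$ be the half-edge after $h$ in clockwise order around its tail.
Thicken $G_j$ slightly, and follow a boundary curve with the graph on the right.
When the curve turns around a vertex and arrives at an outgoing half-edge $h$ of
$G$, it follows the left side of $h$ if $h$ is present in $G_j$, and it crosses
$h$ otherwise. The next half-edge at which it arrives is
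\[
  \pi_j(h)=\begin{cases}
    \sigma(\bar h)&\text{if $h$ has rank at most $j$,}\\
    \sigma(h)&\text{otherwise.}
  \end{cases}
\]
The cycles of the permutation $\pi_j$ are the face-cycles of $G_j$, with the
absent edges listed as they are passed. A cycle, regarded as one object for as
long as it exists, is called a \emph{contour}.

We obtain $\pi_j$ from $\pi_{j-1}$ by exchanging the images of the two
half-edges of $e_j$. So either two contours merge or one contour splits. In both
cases, $e_j$ has a \emph{middle} contour that contains both of its half-edges,
and two \emph{side} contours that contain one each. Since $G$ is plane, $e_j$
causes a merge if and only if its endpoints are not connected in $G_{j-1}$,
that is, if and only if $e_j\in\MST(G)$; see~\cite{AMRW}
and~\cite[Observation~4.1]{BBM}.

The \emph{contour tree} $\cT$ has the contours as nodes. For each half-edge $g$
of rank $j$, it has an edge between the contours of $g$ at times $j-1$ and $j$.
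The two orientations of this edge are called \emph{darts} of $e_j$, and they have
rank $j$. The \emph{upward} dart goes forward in time and has time $j-1$. The
\emph{downward} dart has time $j$. For either dart $d$, we write $g(d)=g$, and
$\bar d$ is the opposite dart. Thus, an edge is in $\MST(G)$ if and only if its two
darts that leave the middle contour are downward.

\begin{lemma}\label{lem:tree}
The graph $\cT$ is a tree. The contours that contain a half-edge of a given
piece form a subtree.
\end{lemma}

\begin{proof}
The contours that contain a fixed half-edge $h$ form a path in $\cT$. The paths
of $h$ and $\sigma(h)$ meet at time $0$, and the paths of $h$ and $\bar h$ meet in
the middle contour of their edge. So the contours of a piece are connected in
$\cT$, and so is $\cT$ itself. There are $\nu$ initial contours, $\nu-1$ merges, and
$m-\nu+1$ splits. Hence $\cT$ has $2m+1$ nodes and $2m$ edges.
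\end{proof}

Fix an order of the two half-edges of each edge. At each contour, order the at
most four darts that leave it cyclically: first the downward darts, then the
upward darts, each pair in the fixed order. The \emph{tour} continues after a
dart $d$ with the successor of $\bar d$. Since $\cT$ is a tree, the tour is a
single cycle through all darts.

\subsection{Tables}

Let $R$ be a nonempty set of pieces. We call their half-edges \emph{marked}. A
contour is \emph{live} if it contains a marked half-edge, and \emph{dead}
otherwise. For a marked half-edge $h$, let $\pi_j^R(h)$ be the first marked
half-edge among $\pi_j(h),\pi_j^2(h),\dots$. The \emph{arc} of $h$ at time $j$ is
the part of the contour from $h$ up to, but excluding, $\pi_j^R(h)$.

Let $d$ be a dart that leaves a live contour. Its \emph{owner} is the marked
half-edge whose arc at the time of $d$ contains $g(d)$. Its \emph{exit}
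$\exit_R(d)$ is the first dart $d'$ of the tour, from $d$ on, that enters a live
contour. With the exit we always store its \emph{anchor}, the first marked
half-edge of that contour from $g(d')$ on.

If the middle contour of an edge is live, then so is at least one side contour.
The edge is \emph{double} if both sides are live. If one side is dead, the edge is
\emph{bridging} if the branch of $\cT$ behind the dead side has a live contour,
and it is \emph{idle} otherwise. Double and bridging edges are \emph{open}. An
edge that is open for a subset of $R$ is open for $R$. If $R$ contains all pieces,
all edges are open.

\begin{lemma}\label{lem:open}
Let $e_j$ be an edge with a live middle contour.
\begin{enumerate}[(i)]
\item If $e_j$ is double, its darts have two owners, each of which owns two
opposite darts. Otherwise, the three darts of $e_j$ that leave a live contour have
one common owner.
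\item The edge $e_j$ is idle if and only if $\exit_R(d)=\bar d$ for one of its darts
$d$. If $e_j$ is open, the exits of its darts are darts of open edges.
\end{enumerate}
Moreover, $\pi^R_j(h)\ne\pi^R_{j-1}(h)$ only if $e_j$ is double and $h$ owns one of
its darts. There are at most $3t|R|$ double edges and at most $2|R|$ bridging edges.
\end{lemma}

\begin{proof}
Let $g$ be a half-edge of $e_j$ whose side contour is live, and let $h$ be the last
marked half-edge at or before $g$ on this side. The path from $h$ to $g$ exists at
both times $j-1$ and $j$, so $h$ owns both darts $d$ with $g(d)=g$. If the other
side is dead, the middle contour arises by inserting that side after $g$. Then
$h$ also owns the third dart, and $\pi^R_j=\pi^R_{j-1}$. This proves~(i) and the
statement on $\pi^R$.

After a dart $d$, the tour traverses the whole branch behind $d$ and returns by
$\bar d$. This gives the first part of~(ii). Now let $d$ be a dart of an open edge
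with $d'=\exit_R(d)\ne d$. Then $d'$ goes from a dead contour to a live one, and
hence from a side of its edge to the middle. Since $d'\ne\bar d$, the live contour
left by $d$ lies in the branch behind that side. So the edge of $d'$ is bridging.

Each double edge merges or splits cycles of $\pi^R$. A merge joins two components
of $G_{j-1}$ that both contain a vertex of a piece in $R$, so there are fewer than
$t|R|$ merges. As $\pi^R$ never has more than $t|R|$ cycles, there are fewer than
$2t|R|$ splits. Finally, by Lemma~\ref{lem:tree}, the live contours form $c\le|R|$
maximal subtrees. Contract them, and delete dead leaves as long as possible. In
the remaining tree, dead nodes have degree at least two, so the degrees of the
live nodes sum to at most $2c-2$. This sum counts the bridging edges.
\end{proof}

We fix a spanning tree of each piece, and we list the half-edges that leave the
piece in counterclockwise order around this tree, followed by the other half-edges
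of the piece. The \emph{$R$-table} of a piece $x\in R$ treats the half-edges $h$ of
$x$ in this order. For each $h$, it holds $\pi^R_0(h)=\sigma(h)$ and then, by
increasing rank, one \emph{record} for every open edge $e_j$ with a dart owned by
$h$. The record holds $\pi^R_j(h)$ and the darts of $e_j$ that $h$ owns, with their
exits. A half-edge is always given together with its piece. It may be named as
$\sigma(g)$, by giving $g$; the table of its piece resolves such a name.

By Lemma~\ref{lem:open}, the $R$-tables determine all $\pi^R_j$, and they have
total size $O(t|R|)$. If $R$ contains all pieces, we get the table of $x$ by
loading $x$. The next lemma shows that the tables also let us follow the tour.

\begin{lemma}\label{lem:step}
Let $d$ be a dart of an open edge that enters a live contour. Let $Z$ be the set of
marked half-edges of this contour, and let $j$ be the time of $\bar d$. Among the
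records of $Z$, let $j^-$ be the largest rank that is at most $j$, and let $j^+$ be
the smallest rank above $j$, as far as they exist. List the downward darts of rank
$j^-$ and then the upward darts of rank $j^+$ in these records, each pair in the
fixed order. Then $\bar d$ is in this list, and its cyclic successor $d^*$ is the
next dart of an open edge on the tour after $d$.
\end{lemma}

\begin{proof}
Strictly between the ranks $j^-$ and $j^+$, the contour through $Z$ is changed only
by idle edges. Each of them keeps $Z$ together and attaches a dead branch. So the
contours through $Z$ in this period form a path in $\cT$, and the listed darts,
which include $\bar d$, are the only other ways to leave this path. Delete the dead
branches and contract the path. This does not change the order in which the tour
uses the remaining darts, and it yields one node with the stated cyclic order.
\end{proof}

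A \emph{step} replaces $d$ by $\exit_R(d^*)$. This is the next dart of the tour that
belongs to an open edge and enters a live contour. Every dart in between enters a
contour that is dead or has exactly the marked half-edges $Z$.

\subsection{Passing to a Subset}\label{sec:subset}

Let $R'\subseteq R$ be nonempty. We compute the $R'$-table of a piece $x\in R'$ from
$R$-tables. A \emph{walk} at time $j$ follows $\pi^R_j$ until it reaches a piece of
$R'$ or returns to its start. Among the records of the half-edges that it leaves, it
notes those with the largest rank at most $j$ and those with the smallest rank
above $j$. There are at most two of each kind.

Let $d$ be a dart of an $R$-open edge that leaves an $R'$-live contour. To find
$\exit_{R'}(d)$, we put $d'=\exit_R(d)$ and walk on the contour entered by $d'$,
starting at the anchor. If the walk meets a piece of $R'$, possibly at once, we have
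found the exit and its anchor. Otherwise, the walk has gone around the contour. We
then make a step from $d'$ and repeat.

For each half-edge $h$ of $x$ in turn, we start with $j=0$ and do the following.
\begin{enumerate}
\item Walk from $h$ to $\pi^{R'}_j(h)$. Let $j'$ be the smallest rank above $j$ that
the walk notes.
\item Compute $\exit_{R'}$ for the downward darts of rank $j$ and then for the upward
darts of rank $j'$ in the noted records.
\item If $j>0$, we now know all darts of $e_j$ that $h$ owns for $R'$, with their
exits. Write the record of $e_j$, unless $e_j$ is idle for $R'$. If $j'$ exists,
repeat with $j=j'$.
\end{enumerate}
The $R'$-arc of $h$ is the concatenation of the $R$-arcs of the half-edges that the
walk leaves, and this sequence of half-edges does not change before time $j'$. So by
Lemma~\ref{lem:open}, the procedure writes the $R'$-table of $x$. It reads the
$R$-table of $x$ only sequentially, and it reads no table of another piece in $R'$.

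If desired, the procedure also \emph{reports} edges, by two rules. It reports an
edge that is found to be idle in item~3 if two of its three darts are downward. It
also reports an edge whenever, in a step, $\bar d$ and $d^*$ are the first and the
second downward dart of this edge.

\begin{lemma}\label{lem:report}
If we run the procedure once for every $x\in R'$, it reports the edges of $\MST(G)$
that are open for $R$ but not for $R'$, each exactly once, and no other edges.
\end{lemma}

\begin{proof}
Consider an edge that is open for $R$ but not for $R'$. If it is idle for $R'$, it
has a single owner, and the first rule treats it correctly. Otherwise, its middle
contour is $R'$-dead. The stretches from $d$ to $\exit_{R'}(d)$, for all darts $d$ that
leave an $R'$-live contour, partition the tour. If the edge of $d$ is not $R$-open, it
is idle for both $R$ and $R'$, and its stretch contains no dart of an $R$-open edge.
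All other stretches are followed exactly once. So we make exactly one step from each
dart of an $R$-open edge that enters a contour which is $R$-live but $R'$-dead, and
from no other dart. Hence the second rule applies once to the edge if it causes a
merge, and never otherwise.
\end{proof}

\subsection{Phases}

We now show that the procedure uses the same few tables for long periods. For the
analysis, we give each piece $x$ a list of \emph{probes}. Each probe has a
\emph{trajectory}, a sequence of half-edges that depends on neither $R$ nor $R'$.

Let $h$ be a half-edge of $x$, and let $j$ be a time. The \emph{arc probe} $(h,j)$ has
the trajectory $\pi_j(h),\pi_j^2(h),\dots$. For each dart $d$ of time $j$ that leaves
this contour, there is a \emph{dart probe} $(h,d)$. Its trajectory begins in the same
way, up to $g(d)$; this part is empty if $g(d)=h$. Then, for each dart $d'$ of the tour
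from $d$ on, it lists the contour entered by $d'$, beginning with $g(d')$. We order the
probes by $h$ and then by $j$. For equal $h$ and $j$, the arc probe comes first,
followed by the dart probes in the order of their darts.

For $x\in R'$, the \emph{target} of a probe of $x$ is the first piece of $R'$ on its
trajectory. Item~1 of the procedure carries out an arc probe, and item~2 carries out
dart probes. So the procedure carries out a subsequence of the probes of $x$, and for
each of them it visits only pieces on the trajectory up to the target. We cut the list
of $x$ into \emph{phases}: a new phase begins whenever the sequence of targets other
than $x$ changes its value.

\begin{lemma}\label{lem:phases}
For every set $R'$, the pieces of $R'$ have $O(|R'|)$ phases in total.
\end{lemma}

\begin{proof}
First consider only arc probes. Draw the cycles of $\pi_j$ as the boundary of a
thickening of $G_j$, with a thickness that increases with $j$. All these curves are
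disjoint. For $x\in R'$, let $D_x$ be a slightly thicker neighborhood of the spanning
tree of $x$. These neighborhoods are disjoint topological disks. An arc probe $(h,j)$ of
$x$ with a target $y\ne x$ gives a curve that leaves $D_x$ on the left of $h$ and
reaches $D_y$ without meeting another disk. A larger $j$ puts this curve further to the
left. Thus, the order of the probes is the counterclockwise order of their curves
around $D_x$.

The targets other than $x$ contain no subsequence $y,z,y,z$ with $y\ne z$. Otherwise,
by closing the curves inside $D_x$, $D_y$, and $D_z$, we would get two closed curves that
cross exactly once. So the number of changes at $x$ is at most twice the number of
distinct targets of $x$. The pairs of a piece and one of its targets form a planar graph
on $R'$, so there are $O(|R'|)$ changes in total.

Now consider a dart probe $(h,d)$, where $d$ has rank $j$. All notions refer to $R'$. If
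$h$ does not own $d$, the target is that of the preceding arc probe. Suppose that $h$
owns $d$. If $d$ enters a live contour, then $h$ also owns $\bar d$. In this case the
target is $x$, or the probe continues along the arc of $h$ at the time of $\bar d$. If $d$
enters the dead side of an idle edge, the probe returns by $\bar d$ and continues along
the arc of $h$ at the time of $d$. In all these cases, the target is $x$ or the target of
$(h,j-1)$ or $(h,j)$. Such probes only repeat a target that occurs within $O(1)$
positions in the list, so they increase the number of changes by at most a constant
factor. In the only remaining case, $d$ enters the dead side of a bridging edge. This
happens for at most $2|R'|$ probes.
\end{proof}

Next, let $R'$ be random, with $\Pr[y\in R']=p(y)$ for $y\in R$, and put
$\bar p=\sum_{y\in R}p(y)$. The \emph{mass} of a phase is the sum of $p(y)$ over all
pieces $y\in R$ that come before the target on the trajectory of at least one of its
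probes.

\begin{lemma}\label{lem:mass}
Let $k\ge5$ be a constant, and let the events $y\in R'$ be $(2k+4)$-wise independent.
For $\lambda\ge1$, the expected number of phases with mass at least $\lambda$ is
$O(\bar p\,\lambda^{3-k})$. The expected total mass of all phases is $O(\bar p)$.
\end{lemma}

\begin{proof}
We follow Clarkson and Shor~\cite{CS}. Extend a phase of $x$ backward to the last earlier
probe with a target other than $x$, and forward to the first probe of the next phase, as
far as these exist. A \emph{configuration} consists of a phase that arises for some set
$R'$, its extension, and the targets of all probes in the extension. Let $D$ consist of
$x$ and these targets, so $|D|\le4$. Let $Y$ be the set of pieces of $R$ that come before
the target on one of these trajectories. The configuration occurs for a set $R'$ if and
only if $D\subseteq R'$ and $Y\cap R'=\emptyset$. Write $p^D=\prod_{y\in D}p(y)$ and
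$\mu=\sum_{y\in Y}p(y)$. The mass of the phase is at most $\mu$.

For $\lambda\ge2$, take a fully independent sample with probabilities $p(y)/\lambda$. A
configuration with $\mu\le\lambda$ occurs for it with probability at least
$p^D\lambda^{-4}4^{-\mu/\lambda}\ge p^D\lambda^{-4}/4$. By Lemma~\ref{lem:phases}, we
expect $O(\bar p/\lambda)$ configurations to occur. Hence
\[
  \sum_{\mu\le\lambda}p^D=O(\lambda^3\bar p).
\]
For the actual sample, condition on $D\subseteq R'$. By Lemma~\ref{lem:moment}, a
configuration with $\mu\ge1$ occurs with probability $O(p^D\mu^{-k})$. Summing over dyadic
ranges of $\mu$ gives the first claim. The second claim follows by integration, with
Lemma~\ref{lem:phases} for the phases of mass below $1$.
\end{proof}

\subsection{A Hierarchy of Samples}

We pass to a random subset a constant number of times. Tables are recomputed whenever
they are needed. The procedure never reads the table of another sampled piece, so we
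sample pieces with expensive tables more often.

\begin{theorem}\label{thm:planar}
Let $\delta>0$ be fixed, and let $G$ be a pieced graph with $N$ pieces of at most $t$
half-edges each. Suppose that we can list the pieces and load each of them once in total
time $L=n^{O(1)}$, with $M$ cells. Then we can report $\MST(G)$ such that, with
probability at least $1/2$, we use $O(L+Ntn^\delta)$ time and $O(M+tn^\delta)$ cells.
\end{theorem}

\begin{proof}
We measure time in \emph{units} of $tn^\delta$. Put $\Lambda=L/(tn^\delta)+N$. Let
$K=\Theta(n^{\delta/3})$ be a power of two, and let $\ell=\lfloor\log_K\Lambda\rfloor=O(1)$.
We define sets $R_0\supseteq\dots\supseteq R_\ell$ of pieces, and routines
$\textsc{Table}_i(x)$ that write the $R_i$-table of $x\in R_i$ as a stream. The set $R_0$
contains all pieces, and $\textsc{Table}_0(x)$ loads $x$.

\emph{The samples.}
Let $c_i(x)$ be the running time of $\textsc{Table}_i(x)$ in units, and let $z_i(x)$ be the
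size of its output. Put
\[
  w_i(x)=\big\lceil c_i(x)/K^i+z_i(x)/t\big\rceil,\qquad W_i=\sum_{x\in R_i}w_i(x).
\]
Then $W_0=O(\Lambda)$. Let $u_i$ be a fresh $(2k+4)$-wise independent hash function from
names of pieces to $\{0,\dots,K-1\}$, for a large constant $k$. The set $R_{i+1}$ consists
of all $y\in R_i$ with $w_i(y)>u_i(y)$, and of one fixed piece that we keep on all levels.
So $p(y)=\min\{1,w_i(y)/K\}$ for all other pieces, and $\bar p\le W_i/K+1$.

To \emph{fetch} $y\in R_i$, we run $\textsc{Table}_i(y)$ and store its output, but we abort
as soon as the time and output so far show that $y\in R_{i+1}$. A fetch decides whether
$y\in R_{i+1}$, and if not, it yields the $R_i$-table of $y$. It takes $O(K^{i+1}p(y))$
units, and it stores $O(tKp(y))$ cells.

\emph{The routines.}
The routine $\textsc{Table}_{i+1}(x)$ is the procedure of Section~\ref{sec:subset} for
$R=R_i$ and $R'=R_{i+1}$. It reads the table of $x$ by running $\textsc{Table}_i(x)$ as a
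coroutine. For the other pieces, it has a \emph{cache} that is initially empty. When a walk
enters a piece $y\ne x$ that is not cached, we fetch $y$ and cache the result. The entry
counts $p(y)$ if $y\notin R_{i+1}$, and it counts $1$ otherwise. If the total would exceed
$K$, we first empty the cache. So the cache takes $O(tK^2)$ cells.

After each fetch, we prepare the cache for fast walks. Under $\pi_j^R$, the half-edges with
cached tables form paths and cycles, and each record changes at most one pointer. We sweep
over the ranks and keep the paths and cycles in balanced trees that support splitting and
concatenation. Each half-edge carries its latest and its next record, and inner nodes carry
the extreme ones among these. We log every change with its rank, so that all versions can be
searched~\cite{DSST}. This takes $tK^2\log^{O(1)}n$ time and space, which is less than one
unit. A walk can now jump in $\log^{O(1)}n$ time to the next half-edge without a cached
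table, or back to its start.

A walk makes one jump, plus one for each fetch. Apart from the first walk for each half-edge
of $x$, every walk is caused by a dart in the table of $x$ or in a fetched table, and each
dart causes $O(1)$ walks. Therefore,
\begin{equation}\label{eq:cost}
  c_{i+1}(x)=O\Big(K^iw_i(x)+K^{i+1}\sum_{\text{fetches of }y}p(y)\Big),
\end{equation}
where repeated fetches are counted repeatedly.

\emph{Analysis.}
Fix $u_0,\dots,u_{i-1}$, and with them $R_i$ and $p$. If $k$ is large enough, then by
Lemma~\ref{lem:mass}, with probability $1-o(1)$ no phase has mass above $K-2$. A phase has at
most two targets, so all pieces that it visits then fit into the cache together. Hence the
cache is emptied at most once during a phase, and each piece is fetched at most twice during a
phase. Thus, a phase of mass $\mu$ contributes at most $2(\mu+2)$ to the sum
in~\eqref{eq:cost}.

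We apply Markov's inequality to $|R_{i+1}|$ and to the total mass. By
Lemmas~\ref{lem:phases} and~\ref{lem:mass}, and since the new tables have total size
$O(t|R_{i+1}|)$, we get
\[
  W_{i+1}=O(W_i/K+1)
\]
with probability at least $1-1/(2\ell)$. So with probability at least $1/2$, we have
$W_i=O(\Lambda/K^i)$ for all $i\le\ell$. In this case, running $\textsc{Table}_i$ once for
every piece of $R_i$ takes at most $K^iW_i=O(\Lambda)$ units.

\emph{The output.}
For $i=1,\dots,\ell$, we enumerate $R_i$ by listing all pieces and fetching each of them on
the levels $0,\dots,i-1$, as long as it stays in the sample. For each $x\in R_i$, we run
$\textsc{Table}_i(x)$, and we let only this outermost call report edges. By
Lemma~\ref{lem:report}, we obtain each edge of $\MST(G)$ that is not open for $R_\ell$ exactly
once. The $R_\ell$-tables have total size at most $tW_\ell=O(tK)$. We store all of them and
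follow the whole tour once by steps. The second reporting rule then gives the remaining edges.
The total time is $O(\Lambda)$ units. The recursion has constant depth, so only $O(1)$ routines
are active at any moment, and the space bound follows.
\end{proof}

\section{The Optimal Trade-Off}\label{sec:main}

It remains to combine the three parts and to show that the result cannot be improved.

\subsection{The Algorithm}

\begin{theorem}\label{thm:main}
Fix $\eps>0$. Let $S$ be a set of $n$ planar sites in general position in a read-only array,
and let $n^\eps\le s\le n$. There is a randomized algorithm that always reports exactly the
edges of $\EMST(S)$, each once, that always uses $O(s)$ cells of workspace, and that has
expected running time
\[
  O\Big(\frac{n^2}{s\log n}+n\log n\Big).
\]
\end{theorem}

\begin{proof}
We may assume that $\eps<1$ and $s\le n/\log n$, since more space does not change the bound.
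If $n<b^{1+\alpha/2}$, we apply Lemma~\ref{lem:compress} with $I=P=S$, $B=\emptyset$, and
$\kappa=1$. It reports $\EMST(S)$ in time $O((n/b)(n+b\log n))=O(n^2/b+n\log n)$.

Otherwise, we report the set $F$ of Lemma~\ref{lem:graph}, and we apply
Theorem~\ref{thm:planar} to its graph $G$, with $\delta=\gamma\eps/4$. Then
$n^\delta\le a^{1/4}$, so $tn^\delta=O(s)$ and $Ntn^\delta=O(n)$. Since $L=O(n^2/b)$, we obtain
the labels on $\MST(G)$ in $O(n^2/b)$ time with $O(s)$ cells.

In both cases, the bounds hold with probability at least $1/6$, and the output is correct
whenever the computation finishes. So we first run the algorithm without output, and we
restart it with new random bits whenever it exceeds the time or the space bound. After $O(1)$
expected trials, a run finishes. We repeat this run with output.
\end{proof}

To report the edges by increasing length, as in~\cite{BBM}, we repeat the successful run
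$\lceil n/s\rceil$ times and select the next $s$ edges in each repetition. This takes
$O\big(n^3/(s^2\log n)+(n^2/s)\log n\big)$ expected time. For $n^\eps\le s\le n/\log^2n$, it
improves the bound of~\cite{BBM} by a factor of $\Theta(\log^2n)$.

\subsection{The Lower Bound}

The term $n\log n$ is needed in the algebraic model even with unlimited space~\cite{PS}. The
other term is needed for every order of the output.

\begin{theorem}\label{thm:lower}
Every randomized algorithm that always reports $\EMST(S)$ correctly, in any order, with $O(s)$
cells needs $\Omega(n^2/(s\log n))$ expected time on some set $S$ in general position with
integer coordinates of $O(\log n)$ bits.
\end{theorem}

\begin{proof}
We use sites $(u,u^2)$ for distinct positive integers $u$. No three of them are collinear. No
four are cocircular, since their abscissae would sum to zero. For abscissae $u>u'$, the distance
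$d$ satisfies $d^2=f^2+(u-u')^2$, where $f=u^2-u'^2=\lfloor d\rfloor$. So $d$ determines $u$ and
$u'$, and the sites are in general position. Both coordinates increase with $u$, so the minimum
spanning tree is the path in the order of the abscissae.

Let $N=\lfloor(n-1)/2\rfloor$, and let $x\in\{1,\dots,N\}^N$. Take the fixed abscissae $v(N+1)$
for $v=1,\dots,n-N$, and the abscissae $x_i(N+1)+i$ for $i=1,\dots,N$. For $v\le N$, the fixed
sites $v$ and $v+1$ are adjacent in the tree if and only if the value $v$ is \emph{missing}
from $x$.

Let $T$ bound the expected time. We may assume $N\le T\le N^2$. Fix the random bits offered in
each step so that the algorithm stops within $4T$ steps for at least three quarters of all $x$.
All but an $o(1)$ fraction of the vectors $x$ miss at least $N/4$ values. Cut the computation into
$q=O(T/N)$ stages, each of which reads at most $N/2$ sites. For at least half of all $x$, some
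stage reports at least $k=N/(4q)$ missing values.

A stage can begin with only $2^{O(b)}$ different contents of the workspace. Fix the stage and
these contents, and run the stage on a uniformly random $x$. Its output is independent of the at
least $N/2$ entries that it does not read. So it reports $k$ or more distinct values, all of them
missing, with probability at most $(1-k/N)^{N/2}\le e^{-k/2}$. By the union bound,
$1/2\le q\,2^{O(b)}e^{-k/2}$. Hence $k=O(b)$, and $T=\Omega(N^2/b)$.
\end{proof}

\section{Conclusion}

With at least $n^\eps$ cells of workspace, planar Euclidean minimum spanning trees have the same
time-space trade-off as sorting. We have not been able to prove this for all $s$. Each level of
the hierarchy in Theorem~\ref{thm:planar} loses a constant factor, and for $s=n^{o(1)}$ the number
of levels is unbounded. The lower bound holds for every $s$, and it remains open whether it can be
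matched for smaller workspaces.

We also do not know whether the bound of Theorem~\ref{thm:main} can be achieved by a deterministic
algorithm, or with the edges sorted by length.

\begin{thebibliography}{99}

\bibitem{AMRW}
T.~Asano, W.~Mulzer, G.~Rote, and Y.~Wang.
Constant-work-space algorithms for geometric problems.
\emph{J. Comput. Geom.}, 2(1), 2011.

\bibitem{BBM}
B.~Banyassady, L.~Barba, and W.~Mulzer.
Time-space trade-offs for computing Euclidean minimum spanning trees.
\emph{J. Comput. Geom.}, 11(1):525--547, 2020. arXiv:1712.06431.

\bibitem{survey}
B.~Banyassady, M.~Korman, and W.~Mulzer.
Geometric algorithms with limited workspace: a survey.
arXiv:1806.05868, 2018.

\bibitem{Vor2}
B.~Banyassady, M.~Korman, W.~Mulzer, A.~van Renssen, M.~Roeloffzen,
P.~Seiferth, and Y.~Stein.
Improved time-space trade-offs for computing Voronoi diagrams.
arXiv:1708.00814, 2017.

\bibitem{Beame}
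P.~Beame.
A general sequential time-space tradeoff for finding unique elements.
\emph{SIAM J. Comput.}, 20(2), 1991.

\bibitem{BR}
M.~Bellare and J.~Rompel.
Randomness-efficient oblivious sampling.
In \emph{Proc. 35th FOCS}, 1994.

\bibitem{BC}
A.~Borodin and S.~Cook.
A time-space tradeoff for sorting on a general sequential model of computation.
\emph{SIAM J. Comput.}, 11(2), 1982.

\bibitem{CSA}
H.~Carr, J.~Snoeyink, and U.~Axen.
Computing contour trees in all dimensions.
\emph{Comput. Geom.}, 24(2), 2003.

\bibitem{CC}
T.~M. Chan and E.~Y. Chen.
Multi-pass geometric algorithms.
\emph{Discrete Comput. Geom.}, 37(1), 2007.

\bibitem{CZ}
Y.-J. Chang and D.~W. Zheng.
Fully scalable massively parallel algorithms for embedded planar graphs.
arXiv:2304.07441, 2023.

\bibitem{CS}
K.~L. Clarkson and P.~W. Shor.
Applications of random sampling in computational geometry, II.
\emph{Discrete Comput. Geom.}, 4, 1989.

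\bibitem{DE}
O.~Darwish and A.~Elmasry.
Optimal time-space tradeoff for the 2D convex-hull problem.
In \emph{Proc. 22nd ESA}, 2014.

\bibitem{DSST}
J.~R. Driscoll, N.~Sarnak, D.~D. Sleator, and R.~E. Tarjan.
Making data structures persistent.
\emph{J. Comput. System Sci.}, 38(1), 1989.

\bibitem{HP}
S.~Har-Peled.
A simple proof of the existence of a planar separator.
arXiv:1105.0103, 2011.

\bibitem{HKS}
S.~Har-Peled, H.~Kaplan, and M.~Sharir.
Approximating the $k$-level in three-dimensional plane arrangements.
In \emph{Proc. 27th SODA}, 2016. arXiv:1601.04755.

\bibitem{Haverkort}
H.~Haverkort.
I/O-optimal algorithms on grid graphs.
arXiv:1211.2066, 2012.

\bibitem{HT}
J.~Holm and J.~T\v{e}tek.
Massively parallel computation on embedded planar graphs.
arXiv:2204.09035, 2022.

\bibitem{Vor1}
M.~Korman, W.~Mulzer, A.~van Renssen, M.~Roeloffzen, P.~Seiferth, and Y.~Stein.
Time-space trade-offs for triangulations and Voronoi diagrams.
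arXiv:1507.03403, 2015.

\bibitem{KSS}
A.~Kumar, C.~Seshadhri, and A.~Stolman.
Random walks and forbidden minors III: $\mathrm{poly}(d\eps^{-1})$-time
partition oracles for minor-free graph classes.
In \emph{Proc. 62nd FOCS}, 2021. arXiv:2102.00556.

\bibitem{LT}
R.~J. Lipton and R.~E. Tarjan.
Applications of a planar separator theorem.
\emph{SIAM J. Comput.}, 9(3), 1980.

\bibitem{Mat}
J.~Matou\v{s}ek.
Reporting points in halfspaces.
\emph{Comput. Geom.}, 2(3), 1992.

\bibitem{MW}
D.~M. McKay and R.~R. Williams.
Quadratic time-space lower bounds for computing natural functions with a
random oracle.
In \emph{Proc. 10th ITCS}, pages 56:1--56:20, 2019.

\bibitem{MTTV}
G.~L. Miller, S.-H. Teng, W.~Thurston, and S.~A. Vavasis.
Separators for sphere-packings and nearest neighbor graphs.
\emph{J. ACM}, 44(1), 1997.

\bibitem{PR}
J.~Pagter and T.~Rauhe.
Optimal time-space trade-offs for sorting.
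In \emph{Proc. 39th FOCS}, 1998.

\bibitem{PS}
F.~P. Preparata and M.~I. Shamos.
\emph{Computational Geometry: An Introduction}.
Springer, 1985.

\end{thebibliography}

\end{document}
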